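# A one-page proof of the α-Ham-Sandwich theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The α-Ham-Sandwich theorem says that $d$ well-separated point sets in $\mathbb R^d$ can be cut in any prescribed proportions by exactly one positively oriented hyperplane through a point of each set. We prove existence and uniqueness by rotating one hyperplane into another and counting. The proof uses no fixed point theorem, induction, duality or unique sink orientations. The theorem of Bárány, Hubard and Jerónimo for convex bodies follows from it. We also show that a recently stated extension to rainbow arrangements is false for $d\ge3$, and give a hypothesis under which it holds.

## 1. The theorem and its known proofs

Write $[n]=\{1,\dots,n\}$. Nonempty sets $P_1,\dots,P_d\subset\mathbb R^d$ are *well-separated* if, for every nonempty proper subset $I\subset[d]$, some hyperplane strictly separates $\bigcup_{i\in I}P_i$ from $\bigcup_{i\notin I}P_i$. They are in *weak general position* if a hyperplane through one point of each $P_i$ contains no further point of $\bigcup_i P_i$.

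For a tuple $p=(p_1,\dots,p_d)$ of points of $\mathbb R^d$, define the affine function

$$
f_p(x)=\det\begin{pmatrix}p_1&\cdots&p_d&x\\ 1&\cdots&1&1\end{pmatrix}.
$$

A point $x$ is *below* the hyperplane spanned by $p$ if $f_p(x)<0$. An *$\alpha$-cut* is a hyperplane spanned by some $p\in P_1\times\dots\times P_d$ that has exactly $\alpha_i-1$ points of $P_i$ below it, for every $i$.

> **Theorem 1 (α-Ham-Sandwich).** Let $P_1,\dots,P_d\subset\mathbb R^d$ be finite, well-separated and in weak general position. Then for every $\alpha\in[|P_1|]\times\dots\times[|P_d|]$ there is exactly one $\alpha$-cut.

### Previous proofs

Bárány, Hubard and Jerónimo [1] proved the analogue for convex bodies and measures. They obtain existence from Brouwer's theorem, and uniqueness from existence together with the common-tangent theorem of Cappell et al. [5]. Breuer [4] independently proved existence for measures using the Poincaré–Miranda theorem, which is equivalent to Brouwer's.

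Theorem 1 is due to Steiger and Zhao [8], who argue uniqueness by induction on $d$ and deduce existence by counting. Borzechowski, Haslebacher, Hoang, Schnider and Weber [3, Appendix A] point out a gap in this induction. They suggest a repair but report finding no easy proof of it. They give two other proofs of the theorem, which is their Theorem 3.

- The first applies the theorem of [1] to show that a certain orientation of a grid is a unique sink orientation. It also needs a criterion of Szabó and Welzl [9] and a bijection theorem of Gärtner, Morris and Rüst [6].
- The second passes to the dual arrangement, embeds a cube in it, and applies Poincaré–Miranda to distances from its levels.

These are the most recent proofs I know, and both rest on Brouwer's theorem.

### What is new

Section 2 is a complete proof of Theorem 1 and quotes no result from the literature. Its only topological inputs are compactness and the connectedness of an interval.

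The new step is a direct proof of uniqueness. Given two $\alpha$-cuts, the pigeonhole principle lets us rotate the first into the *reverse* of the second through hyperplanes that meet every $\operatorname{conv}P_i$. Well-separation forbids such a reversal.

Deducing existence by counting is the idea of Steiger and Zhao. The fact that a single transversal hyperplane has a well-defined orientation is Proposition 2 of [1], whose Proposition 3 treats parallel hyperplanes. Our lemma extends that argument to a rotating hyperplane. Rotation itself is a familiar device in transversal theory; see for example [7, Lemma 2.4].

Sections 3 and 4 are not needed for Theorem 1. Section 3 derives the convex-body theorem of [1], reversing the dependence in the first proof of [3]. Section 4 gives a counterexample to the extension of Theorem 1 stated in [3, Theorem 4], followed by a corrected statement.

## 2. The proof

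Let $K_1,\dots,K_d\subset\mathbb R^d$ be well-separated compact convex sets, and put $K=K_1\times\dots\times K_d$. We start with a standard observation.

> $(*)$ Every $z\in K$ is affinely independent. Hence $\{f_z=0\}$ is the unique hyperplane containing $z_1,\dots,z_d$.

Indeed, suppose $\sum\lambda_iz_i=0$ and $\sum\lambda_i=0$ with $\lambda\ne0$. Let $I=\{i:\lambda_i>0\}$, and scale so that $\sum_{i\in I}\lambda_i=1$. Then the point $\sum_{i\in I}\lambda_iz_i=\sum_{i\notin I}(-\lambda_i)z_i$ lies strictly on both sides of the separating hyperplane for $I$, which is absurd.

> **Lemma 2.** Let $p,q\in K$. Suppose that each $K_i$ contains points $a_i,b_i$, possibly equal, with
> $$f_p(a_i)\le0\le f_q(a_i)\qquad\text{and}\qquad f_q(b_i)\le 0\le f_p(b_i).$$
> Then $p$ and $q$ span the same hyperplane.

*Proof.* Suppose not. Take a point with $f_p=0$ and $f_q\neq0$, and move it slightly to get a point $e$ where $f_p$ and $f_q$ have opposite signs. By symmetry we may assume $f_p(e)>0>f_q(e)$.

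For $t\in[0,1]$ put
$$
h_t=(1-t)f_p-tf_q,\qquad Z_t=\{z\in K: h_t(z_1)=\dots=h_t(z_d)=0\}.
$$
The set $Z_t$ is convex. It is nonempty, because $h_t(a_i)\le0\le h_t(b_i)$ gives a zero of $h_t$ on each segment $[a_i,b_i]\subset K_i$.

Since $h_t(e)>0$, the nonempty set $\{h_t=0\}$ is a hyperplane that misses $e$. By $(*)$, every $z\in Z_t$ spans this hyperplane, so $f_z(e)\ne0$. The continuous function $z\mapsto f_z(e)$ therefore has constant nonzero sign on $Z_t$. Thus $[0,1]$ is the disjoint union of the two sets
$$
T_\pm=\{t\in[0,1]:\ \pm f_z(e)\ge0\text{ for some }z\in Z_t\}.
$$
Both are closed, being projections of compact subsets of $[0,1]\times K$. Moreover $0\in T_+$ because $p\in Z_0$, and $1\in T_-$ because $q\in Z_1$. This contradicts the connectedness of $[0,1]$. ∎

*Proof of Theorem 1.* Take $K_i=\operatorname{conv}P_i$. By $(*)$, each $p\in P_1\times\dots\times P_d$ spans a hyperplane. Define
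$$
\tau:P_1\times\dots\times P_d\to[|P_1|]\times\dots\times[|P_d|],\qquad \tau(p)_i=1+|\{x\in P_i:f_p(x)<0\}|.
$$
The $\alpha$-cuts are the hyperplanes spanned by tuples $p$ with $\tau(p)=\alpha$, so it suffices to show that $\tau$ is a bijection. Its domain and codomain have the same finite size, so we need only show that it is injective.

Suppose $\tau(p)=\tau(q)=\alpha$. Counting $p_i$, there are $\alpha_i$ points of $P_i$ with $f_p\le0$, but only $\alpha_i-1$ with $f_q<0$. So some $a_i\in P_i$ satisfies $f_p(a_i)\le0\le f_q(a_i)$. Exchanging $p$ and $q$ gives $b_i$. By Lemma 2, $p$ and $q$ span the same hyperplane. By weak general position, $p=q$. ∎

## 3. Convex bodies without Brouwer's theorem

> **Corollary 3** ([1, Theorem 2]). Let $K_1,\dots,K_d\subset\mathbb R^d$ be well-separated compact convex sets with nonempty interiors, and let $\theta\in[0,1]^d$. Exactly one hyperplane spanned by a tuple $z\in K$ has the fraction $\theta_i$ of the volume of $K_i$ below it, for every $i$.

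*Proof.* Let $\mu_i$ be normalized volume on $K_i$.

*Existence.* Draw an infinite sequence of independent points from each $\mu_i$, and let $P_i^n$ consist of the first $n$. Almost surely no $d+1$ of the drawn points lie on a hyperplane, and the uniform measure on $P_i^n$ converges weakly to $\mu_i$. Fix such sequences.

Choose $\alpha^n\in[n]^d$ with $\alpha^n/n\to\theta$, and let $p^n$ be the tuple spanning the $\alpha^n$-cut of $P_1^n,\dots,P_d^n$. Along a subsequence $p^n\to z\in K$, so $f_{p^n}\to f_z$ uniformly on each $K_i$. For $\varepsilon>0$ and large $n$ in this subsequence we have, inside $K_i$,
$$
\{f_z<-\varepsilon\}\subset\{f_{p^n}<0\}\subset\{f_z\le\varepsilon\}.
$$
Weak convergence gives $\mu_i\{f_z<-\varepsilon\}\le\theta_i\le\mu_i\{f_z\le\varepsilon\}$. By $(*)$, the set $\{f_z=0\}$ has volume zero. Letting $\varepsilon\to0$ gives $\mu_i\{f_z<0\}=\theta_i$.

*Uniqueness.* Let $p$ and $q$ both give solutions. Put $A=K_i\cap\{f_p\le0\}$ and $B=K_i\cap\{f_q<0\}$, so that $\mu_i(A)=\mu_i(B)$. The set $A$ is closed and contains $p_i$, while $B$ is open in $K_i$ and misses $q_i$. Since $K_i$ is connected, $A\ne B$.

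If $A\subset B$, then $B\setminus A$ would be a nonempty relatively open subset of $K_i$ and would have positive volume, which is impossible. So there is a point $a_i\in A\setminus B$. Exchanging $p$ and $q$ gives $b_i$, and Lemma 2 applies. ∎

## 4. The extension to rainbow arrangements

We recall the definitions of [3, Section 3.1].

- An *oriented pseudo-hyperplane* is a subset of $\mathbb R^d$, homeomorphic to $\mathbb R^{d-1}$, that divides $\mathbb R^d$ into a positive side ("above") and a negative side ("below").
- A *generalized arrangement* is a family of these in which any $k\le d+1$ members meet in a $(d-k)$-manifold, possibly empty or disconnected, and whose complement has finitely many components, called *cells*. In particular, no point lies on $d+1$ members.
- Partition the arrangement into color classes $H_1,\dots,H_d$. It is a *rainbow arrangement* if any $d$ members of different colors meet in exactly one point.
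- It is *well-separated* if, for every $s\in\{+,-\}^d$, some unbounded cell lies on side $s_i$ of all members of $H_i$, for every $i$.

Call a point an *$\alpha$-point* if, for every $i$, it lies on one member of $H_i$ and above exactly $\alpha_i-1$ members. Theorem 4 of [3] asserts that a well-separated colored generalized arrangement has an $\alpha$-point for every $\alpha\in\prod_i[|H_i|]$, and that this point is unique in a rainbow arrangement. Both assertions fail.

> **Proposition 4.** For every $d\ge3$ there is a well-separated rainbow arrangement in $\mathbb R^d$ that has no $\alpha$-point for one value of $\alpha$ and two for another.

*Proof.* In $\mathbb R^3$, with coordinates $x,y,z$, put $w=1+x^2-y^2-z$. Take $\{x=0\}$ in color 1, $\{y=0\}$ in color 2, and both $\{z=0\}$ and $\{w=0\}$ in color 3. The positive side of each surface is where its defining function is positive.

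Each surface is the graph of a polynomial over a coordinate plane. The pairwise intersections are three lines, two parabolas and a hyperbola. The two triples with distinct colors meet in the single points $(0,0,0)$ and $(0,0,1)$. The other two triples meet in $\{(0,\pm1,0)\}$ and in the empty set. No point lies on all four surfaces. The complement is semialgebraic, so it has finitely many cells. Hence this is a rainbow arrangement.

For $s_1,s_2\in\{\pm1\}$ and $t\ge2$, consider two rays:

- on $(s_1t,\,s_2,\,1)$ we have $z>0$ and $w=t^2-1>0$;
- on $(s_1,\,s_2t,\,-1)$ we have $z<0$ and $w=3-t^2<0$.

These eight rays lie in the eight unbounded cells required for well-separation.

The only possible $\alpha$-points are $(0,0,0)$, where $w>0$, and $(0,0,1)$, where $z>0$. Both are $(1,1,2)$-points, so there is no $(1,1,1)$-point.

For $d>3$, take the product with $\mathbb R^{d-3}$ and add each new coordinate hyperplane as a color class of its own. ∎

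The argument in [3] assumes that points on the same sides of all members of a subarrangement lie in one of its cells. In our example the region below both surfaces of color 3 is disconnected, since it misses the plane $y=0$ and meets both of its sides.

The statement becomes true when such regions are contractible. I claim no new method for this: the proof below is the Poincaré–Miranda argument of [3], with the cube constructed as in [4, Section 7].

> **Proposition 5.** Let $X$ be $\mathbb R^d$ or the sphere $S^d$. Let $H_1,\dots,H_d$ be finite nonempty families of nonempty closed subsets of $X$, each with its complement partitioned into two open sides. Suppose no point lies on $d+1$ members. For nonzero $s\in\{-1,0,1\}^d$, let $U_s$ be the set of points lying on side $s_i$ of every member of $H_i$ whenever $s_i\ne0$.
>
> If every $U_s$ is nonempty and contractible, then there is an $\alpha$-point for every $\alpha\in\prod_i[|H_i|]$. In a rainbow arrangement it is unique.

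*Proof.* Let $F_i(x)$ be the $\alpha_i$-th largest of the signed distances from $x$ to the members of $H_i$. This function is continuous.

Let $Q_s$ be the face of $[-1,1]^d$ on which $u_i=s_i$ whenever $s_i\ne0$. We build a continuous map $c:[-1,1]^d\to X$ with $c(Q_s)\subset U_s$ for all $s\ne0$, in order of increasing face dimension. Send each vertex $s$ to any point of $U_s$. The boundary of each later proper face $Q_s$ has already been mapped into $U_s$, so the map extends over $Q_s$ by contractibility. It then extends over the whole cube, because every map $S^{d-1}\to X$ is null-homotopic.

Each $F_i\circ c$ is negative on the facet $u_i=-1$ and positive on the facet $u_i=1$. The Poincaré–Miranda theorem states that $d$ continuous functions on the cube with this property have a common zero. Its image under $c$ lies on at least one member of each color, hence on exactly one. By the definition of $F_i$, it is an $\alpha$-point.

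A rainbow arrangement has $\prod_i|H_i|$ candidate points, and each serves only one $\alpha$. There are equally many values of $\alpha$, so uniqueness follows. ∎

In particular, the oriented matroid corollary of [3] remains valid. A uniform oriented matroid of rank $d+1$ is represented by an arrangement of pseudospheres in $S^d$ with no point on $d+1$ of them. In such an arrangement every nonempty intersection of one or more open sides is an open ball [2, Chapter 5]. Well-separation makes each $U_s$ nonempty, so Proposition 5 applies.
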